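\documentclass[parskip=never,abstract=true]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{notation}{Notation}

\newcommand{\BB}{\mathbb{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Cat}{\mathfrak{Cat}}
\newcommand{\PrV}{\mathfrak{Pr}_{\V}}
\newcommand{\LW}{\mathrm{L}_W}
\newcommand{\LB}{\mathrm{L}_{\BB}}
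\newcommand{\sla}{/\!/}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Un}{Un}
\DeclareMathOperator{\Ar}{Ar}
\DeclareMathOperator{\Idem}{Idem}
\newcommand{\runin}[1]{\par\medskip\noindent\textbf{#1}}

\title{Marked cofinality in all dimensions\\ and for a fixed target}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f\colon\CC^\dagger\to\DD^\dagger$ be a functor of marked $(\infty,\infty)$-categories. We prove that $f$ is cofinal for marked (partially lax) colimits if and only if its localized slices satisfy three conditions on initial objects. This criterion was known for $(\infty,1)$- and $(\infty,2)$-categories; in higher dimensions initial objects have to be taken relative to a marking. We also characterize the functors that are cofinal for diagrams in one fixed tensored target $\BB$. The three conditions remain valid under a closure hypothesis on $\BB$, which holds for every $(\infty,2)$-category and cannot be dropped in general. For diagrams of presentable $\V$-linear categories we show that cofinality amounts to the $\V$-acyclicity of three families of spaces.
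\end{abstract}

\tableofcontents

\section{Introduction}

A cofinality theorem replaces a statement about all diagrams on a category by a statement about slices. For ordinary colimits the slices have to be weakly contractible \cite[Theorem 4.1.3.1]{HTT}. Marked colimits interpolate between ordinary and lax colimits, by asking a lax cone to commute on a chosen class of cells. The invariant of a slice that matters is then a higher category, namely its localization at the marked cells. This paper is about recognizing cofinality from these localizations, in every categorical dimension and for a prescribed target. We say \emph{$n$-category} for $(\infty,n)$-category and \emph{$\omega$-category} for $(\infty,\infty)$-category.

\runin{Two forms of the cofinality theorem.}
Abell\'an Garc\'ia \cite[Theorems 1.4 and 5.10]{AG} gave two characterizations of the cofinal functors $f\colon\CC^\dagger\to\DD^\dagger$ of marked $1$-categories. The \emph{comparison form} says that the functors between localized slices
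\[
\varphi_d\colon \LW(\CC^\dagger_{d\sla})\longrightarrow \LW(\DD^\dagger_{d\sla}),\qquad d\in\DD,
\]
are equivalences. The \emph{initial object form}, whose conditions come from \cite{AGS}, says that the sources of these functors have initial objects with three compatibilities. Its advantage is that only the morphisms out of one object of each localization need to be understood.

Both forms were extended to $2$-categories by Abell\'an--Stern \cite{AS}; see also Abell\'an--Haugseng--Martini \cite[Theorem 5.5.13]{AHM}. For $\omega$-categories, the comparison form is due to Loubaton \cite[\S4.2.3]{Lou} and Gepner--Heine \cite[Theorem 3.4.12]{GH2}. In another direction, Keidar--Yanovski \cite{KY} determined when a functor of unmarked $1$-categories is cofinal for diagrams in one given $1$-category; see also \cite{BDC}. To our knowledge the initial object form has not been established above dimension two, and neither form has been established for marked colimits in a fixed target.

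\runin{Initial objects in higher dimensions.}
The obvious extensions of the initial object form are false. If initial means that all outgoing mapping categories are contractible, the conditions are not necessary. If it means that these categories have terminal objects, they are not sufficient (Remark~\ref{rem:naive}). We use the following notion. An object $x$ of a \emph{marked} $\omega$-category $A$ is \emph{initial} if each $A(x,y)$ has exactly one marked object up to equivalence, and that object is terminal in $A(x,y)$ in the dual sense. Thus one counts equivalence classes in iterated mapping categories, and no coherence data are involved.

Give $\LW(\DD^\dagger_{d\sla})$ the marking generated by the images of the cells of $\DD_{d\sla}$ that are cocartesian over $\DD$. Give $\LW(\CC^\dagger_{d\sla})$ the preimage of this marking under $\varphi_d$.

\begin{theorem}\label{thm:intro1}
A functor $f\colon\CC^\dagger\to\DD^\dagger$ of marked $\omega$-categories is marked cofinal if and only if the following conditions hold.
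\begin{enumerate}[(1)]
\item For each $d\in\DD$, some morphism $d\to f(c)$ is initial both in $\LW(\CC^\dagger_{d\sla})$ and in $\LW(\DD^\dagger_{d\sla})$.
\item Each marked morphism $d\to f(c)$ is initial in $\LW(\CC^\dagger_{d\sla})$.
\item For each marked $1$-cell $u\colon d\to d'$, the functor $u^*\colon\LW(\CC^\dagger_{d'\sla})\to\LW(\CC^\dagger_{d\sla})$ preserves initial objects.
\end{enumerate}
\end{theorem}

These are the conditions of \cite{AG}. In particular, the marked cells of dimension at least two do not give rise to further conditions.

\runin{Changing the target.}
Fix an $\omega$-category $\BB$. We call $f$ \emph{$\BB$-cofinal} if restriction along $f$ is an equivalence on marked cones under every diagram $\DD\to\BB$. A functor $g$ is a \emph{$\BB$-equivalence} if $\Fun(g,\BB(b,b'))$ is an equivalence for all $b,b'$. Let $\LB$ be the localization of the category of $\omega$-categories at the $\BB$-equivalences. We call $\BB$ \emph{admissible} if lax slices of $\LB$-local $\omega$-categories are again local. Every $2$-category is admissible, and so is the $\omega$-category $\Cat_n$ of small $n$-categories for $0\le n\le\omega$.

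\begin{theorem}\label{thm:intro2}
Let $\BB$ be a tensored $\omega$-category. Then $f$ is $\BB$-cofinal if and only if every $\varphi_d$ is a $\BB$-equivalence. If $\BB$ is admissible, this is equivalent to conditions (1)--(3) for the $\omega$-categories $\LB\LW(\CC^\dagger_{d\sla})$, in the form stated in Theorem~\ref{thm:main}.
\end{theorem}

The first assertion is a formal property of weights, proved with the same test diagrams as in \cite{KY}. The second is our main result. Neither hypothesis on $\BB$ can be omitted (Remark~\ref{rem:tensors} and Example~\ref{ex:idem}).

As in \cite{AG}, the proof assembles fiberwise initial objects into a section of a fibration. Two new steps are needed in higher dimensions. We show that the marked notion of initial object is rigid enough to produce such a section (Proposition~\ref{prop:lifting}), and that $\id_d$ is initial in this sense after localization (Proposition~\ref{prop:adapted}). The definition is modelled on the final objects of marked $2$-categories in \cite{GHL}. The lax cones used in the second step are relatives of the expansions of \cite{ALM} and the Gray deformation retracts of \cite{Lou}.

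\runin{Presentable targets.}
For the $2$-category $\PrV$ of presentable modules over a presentably symmetric monoidal $1$-category $\V$, we can eliminate both $\LB$ and the existence of initial objects. Call a functor of $1$-categories $A\to A'$ \emph{$\V$-coinitial} if the classifying spaces of all $A\times_{A'}A'_{/a'}$ are $\V$-acyclic. Let $\fC_1(d)$ and $\fD_1(d)$ be the $1$-categories obtained from the localized slices by inverting all higher cells.

\begin{theorem}\label{thm:intro3}
The functor $f$ is $\PrV$-cofinal if and only if the following functors are $\V$-coinitial:
\begin{enumerate}[(1)]
\item $\varphi_d\colon\fC_1(d)\to\fD_1(d)$, for each $d\in\DD$;
\item $\{\id_{f(c)}\}\to\fC_1(f(c))$, for each $c\in\CC$;
\item $u^*\colon\fC_1(d')\to\fC_1(d)$, for each marked $1$-cell $u\colon d\to d'$.
\end{enumerate}
\end{theorem}

For example, cofinality for diagrams of stable presentable categories is a condition on integral homology. It is strictly weaker than marked cofinality, already for $1$-categories (Example~\ref{ex:acyclic}). All targets in this paper are enriched for the cartesian product; we do not treat the oriented colimits of \cite{GH2}.

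\section{Preliminaries}

We use the inductive notion of $\omega$-category, as in \cite{Lou,GH1,GH2}, and basic enriched category theory as in \cite{Hin}. The results that we import about fibrations are collected in Theorems~\ref{thm:fib} and~\ref{thm:free}.

\begin{notation}
We write $A(x,y)$ for mapping $\omega$-categories, $A^\simeq$ for the space of objects, and $A^\op$ for the result of reversing the $1$-cells only. The cartesian internal hom is $\Fun$, mapping spaces are denoted by $\Map$, and $\Nat$ denotes the mapping $\omega$-categories of a functor category. The free $k$-cell is $\mathbf G_k$. A functor is an equivalence if and only if it is one on spaces of $k$-cells for all $k\ge0$. The reflection $\tau_n$ onto $n$-categories inverts the cells of dimension greater than $n$ and preserves finite products. We put $\tau_\omega=\id$.
\end{notation}

\begin{notation}
Indexing $\omega$-categories are small. Targets, fibers of fibrations and values of weights may be large, and we apply the cited results in a larger universe when necessary. A \emph{weight} on $\DD$ is a functor from $\DD^\op$ to $\omega$-categories.
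\end{notation}

\subsection{Marked $\omega$-categories and localizations}

\begin{definition}
A \emph{marking} of an $\omega$-category is a class of cells of positive dimension that contains the invertible cells and is closed under equivalence and under all compositions. A \emph{marked functor} is one that preserves marked cells. The \emph{localization} $\LW(A^\dagger)$ of a marked $\omega$-category is the universal recipient of a functor from $A$ that inverts the marked cells.
\end{definition}

Markings are closed under whiskering, because identity cells are invertible. A marking of $A$ induces a marking of each $A(x,y)$, and also singles out the \emph{marked objects} of $A(x,y)$. Markings can be pulled back along functors. Arbitrary classes of cells, as allowed in \cite{AG}, give the same marked cones as the markings they generate.

\subsection{Fibrations}

Cartesian and cocartesian fibrations over $\DD$ are called right and left cartesian fibrations over $\DD^\sharp$ in \cite{Lou}. The total $\omega$-category of a fibration has a marking by cells that are alternately cartesian and cocartesian, depending on their dimension. We call these cells \emph{distinguished}. A \emph{map of fibrations} is a commutative square whose top functor preserves distinguished cells.

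\begin{theorem}[{\cite[Chapters 3 and 4]{Lou}, \cite{GH1,GH2}}]\label{thm:fib}
\leavevmode
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item There is an equivalence $\Un$ from weights on $\DD$ to cartesian fibrations over $\DD$, compatible with base change. Dually, covariant functors classify cocartesian fibrations. A distinguished cell over an invertible cell is invertible.
\item Let $E\to\DD$ be a cartesian fibration, $x\in E_d$ and $y\in E_{d'}$. Then $E(x,y)\to\DD(d,d')$ is the cocartesian fibration classified by $u\mapsto E_d(x,u^*y)$, its fibers being identified by composition with distinguished lifts. A $1$-cell is distinguished if and only if the corresponding $x\to u^*y$ is invertible. A higher cell is distinguished if and only if it is distinguished in $E(x,y)$. Dually, if $E\to\DD$ is cocartesian, then $E(x,y)\to\DD(d,d')$ is cartesian and classified by $u\mapsto E_{d'}(u_!x,y)$.
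\end{enumerate}
\end{theorem}

\begin{definition}
Let $p\colon E\to\DD$ be a fibration of either kind. The \emph{vertical part} $\nu(\beta)$ of a $k$-cell $\beta$ of $E$ is a $k$-cell of a fiber of $p$, defined by recursion on $k$. If $k=0$, then $\nu(\beta)=\beta$. If $k\ge1$, regard $\beta$ as a $(k-1)$-cell of the fibration $E(x,y)\to\DD(px,py)$. Its vertical part there is a $(k-1)$-cell of some $E_{px}(x,u^*y)$ or $E_{py}(u_!x,y)$. We let $\nu(\beta)$ be the corresponding $k$-cell of $E_{px}$ or $E_{py}$.
\end{definition}

Induction on $k$, using (F2), gives two properties.
\begin{enumerate}[label=(V\arabic*)]
\item A cell $\beta$ of positive dimension is distinguished if and only if $\nu(\beta)$ is invertible.
\item Maps of fibrations, including those that change the base, commute with $\nu$ up to equivalence.
\end{enumerate}

\begin{lemma}\label{lem:closure}
Let $p\colon E\to\DD$ be a fibration whose fibers carry markings that are preserved by transport along $1$-cells. Then the cells of positive dimension with marked vertical part form a marking of $E$.
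\end{lemma}

\begin{proof}
Invertible cells belong to this class by (V1). The fibrations $E(x,y)\to\DD(px,py)$ inherit the hypothesis, since by (F2) their transport functors are given by whiskering. By induction it is therefore enough to treat composition along an object. Suppose that $p$ is cartesian; the other case is dual. Distinguished cells form a marking, so composition $E(y,z)\times E(x,y)\to E(x,z)$ is a map of cocartesian fibrations covering composition in $\DD$. On the fiber over $(v,u)$ it is $(b,a)\mapsto u^*(b)\circ a$. Hence (V2) gives $\nu(\beta'\circ\beta)\simeq u^*\nu(\beta')\circ\nu(\beta)$, which is marked if $\nu(\beta)$ and $\nu(\beta')$ are.
\end{proof}

\subsection{Free fibrations}

Let $\Ar(\DD)$ be the lax arrow $\omega$-category. Its $k$-cells are the functors to $\DD$ from the Gray cylinder on $\mathbf G_k$, which is a $(k+1)$-category. It has source and target projections with a common section $\delta\colon\DD\to\Ar(\DD)$, given by identities. The lax slices $\DD_{d\sla}$ and $\DD_{\sla d}$ are the fibers of these two projections. Our orientation is such that a $1$-cell $u\to v$ of $\DD_{d\sla}$ is a $1$-cell $a$ of $\DD$ together with a $2$-cell $au\Rightarrow v$.

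For a marked $\omega$-category $\CC^\dagger$ and a functor $f\colon\CC\to\DD$, put $\CC_{d\sla}=\CC\times_\DD\DD_{d\sla}$. Mark the cells whose image in $\CC$ is marked and whose image in $\DD_{d\sla}$ is distinguished for the projection to $\DD$. This defines $\CC^\dagger_{d\sla}$.

\begin{theorem}[{\cite[Chapters 3 and 4]{Lou}, \cite{GH1,GH2}}]\label{thm:free}
\leavevmode
\begin{enumerate}[label=\textup{(F\arabic*)},start=3]
\item The source projection $\Ar(\DD)\to\DD$ is a cartesian fibration. The projection $\DD_{d\sla}\to\DD$ is the cocartesian fibration classified by $\DD(d,-)$, and $\DD_{\sla d}\to\DD$ is the cartesian fibration classified by $\DD(-,d)$. A functor $\DD\to\DD'$ induces maps of all these fibrations.
\item (Yoneda lemma.) For a cocartesian fibration $Z\to\DD_{d\sla}$, evaluation at $\id_d$ is an equivalence from the space of sections preserving distinguished cells to $Z_{\id_d}^\simeq$.
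\item Fiberwise localization of $\Ar(\DD)\times_\DD\CC\to\DD$ gives a weight $\fC\colon d\mapsto\LW(\CC^\dagger_{d\sla})$, and $\delta$ induces a functor $\eta\colon\CC\to\Un(\fC)$ over $\DD$. For each weight $Q$, restriction along $\eta$ identifies $\Map(\fC,Q)$ with the space of functors $\CC\to\Un(Q)$ over $\DD$ that send marked cells to distinguished cells.
\end{enumerate}
\end{theorem}

A functor $g\colon A\to A'$ induces a map of slice fibrations $g_{\sla}\colon A_{x\sla}\to A'_{gx\sla}$. The vertical part of a $k$-cell of $A_{x\sla}$ is a $k$-cell of some $A(x,y)$, and we regard it as a $(k+1)$-cell of $A$. For $\gamma\colon x\to y$, (F2) and (F3) give an equivalence of fibrations over $A(x,y)$,
\begin{equation}\label{eq:hom}
A_{x\sla}(\id_x,\gamma)\simeq A(x,y)_{\sla\gamma}.
\end{equation}
The dual formula holds for $A_{\sla x}$.

\section{Marked colimits in a fixed target}

From now on $f\colon\CC^\dagger\to\DD^\dagger$ is a marked functor. Let $\fC$ and $\fD$ be the weights on $\DD$ that (F5) associates with $f$ and with $\id_\DD$. We write $s\colon\DD\to\Un(\fD)$ for the unit of the latter. The functors $\varphi_d$ form a map $\varphi\colon\fC\to\fD$, and $\varphi\eta\simeq sf$.

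\begin{definition}
The $\omega$-category of \emph{marked cones} from $F\colon\DD\to\BB$ to $b\in\BB$ is $\Nat(\fD,\BB(F-,b))$. A \emph{marked colimit} of $F$ is an object corepresenting this functor of $b$.
\end{definition}

Applying (F5) to the weights $\Fun(K,\BB(F-,b))$, for varying $K$, identifies the marked cones from $Ff$ to $b$ with $\Nat(\fC,\BB(F-,b))$.

\begin{definition}
The functor $f$ is \emph{$\BB$-cofinal} if $\Nat(\varphi,\BB(F-,b))$ is an equivalence for all $F\colon\DD\to\BB$ and $b\in\BB$. It is \emph{marked cofinal} if it is $\BB$-cofinal for every $\BB$.
\end{definition}

If $\BB$ has marked colimits, $\BB$-cofinality says that the comparison map from the marked colimit of $Ff$ to that of $F$ is always an equivalence.

\begin{definition}
A functor $g$ of small $\omega$-categories is a \emph{$\BB$-equivalence} if $\Fun(g,\BB(b,b'))$ is an equivalence for all $b,b'\in\BB$. A large $\omega$-category $X$ is \emph{$\BB$-local} if $\Fun(g,X)$ is an equivalence for every $\BB$-equivalence $g$. We say that $\BB$ is \emph{tensored} if, for each small $K$ and each $b$, the functor $\Fun(K,\BB(b,-))$ is corepresented by an object $K\otimes b$.
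\end{definition}

The $\BB$-equivalences form a set in the larger universe and are closed under products with small $\omega$-categories. So the inclusion of the $\BB$-local $\omega$-categories has a left adjoint $\LB$ \cite[Proposition 5.5.4.15]{HTT}. Local objects are closed under limits and under $\Fun(K,-)$. It follows that $\Fun(\LB A,X)\simeq\Fun(A,X)$ for local $X$. Thus $\LB$ is an enriched functor and can be applied pointwise to weights. The mapping categories of $\BB$ are local, so a functor $g$ of small $\omega$-categories is a $\BB$-equivalence if and only if $\LB g$ is an equivalence.

\begin{example}\label{ex:catn}
The target $\Cat_n$ is tensored, with $K\otimes b=\tau_nK\times b$. Its mapping categories are all the small $n$-categories, so its local objects are the $n$-categories and $\LB=\tau_n$. For any $(n+1)$-category $\BB$, the functors $A\to\tau_nA$ are $\BB$-equivalences, so all $\BB$-local objects are $n$-categories.
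\end{example}

\begin{lemma}\label{lem:weights}
Let $w\colon P\to P'$ be a map of weights on $\DD$ such that $\Fun(w_d,X)$ is an equivalence for all $d$ and all $\BB$-local $X$. Then $\Nat(w,Q)$ is an equivalence for every weight $Q$ with $\BB$-local values.
\end{lemma}

\begin{proof}
Choose a set of representatives $d$ for the objects of $\DD$, and let $U$ be evaluation at these objects. It has a right adjoint $R$, with
\[
R(X)=\prod_d\Fun(\DD(d,-),X_d),\qquad \Nat(P,R(X))\simeq\prod_d\Fun(P(d),X_d).
\]
If all $X_d$ are local, then $R(X)$ has local values and $\Nat(w,R(X))$ is an equivalence. The augmented cosimplicial object $Q\to(RU)^{\bullet+1}Q$ splits after applying $U$. It is therefore a limit diagram, as $U$ is conservative and preserves limits. Each of its cosimplicial terms is $R$ of a family of local objects, and $\Nat(w,-)$ commutes with limits.
\end{proof}

\begin{proposition}\label{prop:comparison}
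If every $\varphi_d$ is a $\BB$-equivalence, then $f$ is $\BB$-cofinal. The converse holds if $\BB$ is tensored.
\end{proposition}

\begin{proof}
The first claim is Lemma~\ref{lem:weights} with $Q=\BB(F-,b)$. For the converse take $F=\DD(d,-)\otimes b$. Then $\BB(F-,b')\simeq\Fun(\DD(d,-),\BB(b,b'))$, and hence $\Nat(\varphi,\BB(F-,b'))\simeq\Fun(\varphi_d,\BB(b,b'))$.
\end{proof}

By Example~\ref{ex:catn}, $f$ is cofinal for all $(n+1)$-categorical targets if and only if it is $\Cat_n$-cofinal. In particular, marked cofinal means $\Cat_\omega$-cofinal.

\begin{remark}\label{rem:tensors}
The converse needs a hypothesis. Let $\BB$ be the one-object groupoid of a nontrivial group $G$, and let $f$ be the inclusion of $\{0\}$ in the maximally marked category $[1]$. A cone in a groupoid is determined by its component at $0$, which is arbitrary, so $f$ is $\BB$-cofinal. But $\varphi_1$ is $\emptyset\to *$, which induces $G\to *$.
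\end{remark}

\begin{corollary}[Theorem A$^\dagger$ for a fixed target]
If every $\varphi_d$ is a $\BB$-equivalence, then so is $\LW(\CC^\dagger)\to\LW(\DD^\dagger)$.
\end{corollary}

\begin{proof}
Let $Q$ be the constant weight with value $X=\Fun(K,\BB(b,b'))$. By (F5), $\Map(\fC,Q)\simeq\Map(\LW(\CC^\dagger),X)$, and likewise for $\fD$. Apply Lemma~\ref{lem:weights} and let $K$ vary.
\end{proof}

We put $\fC_\BB=\LB\fC$ and $\fD_\BB=\LB\fD$, and keep the letters $\varphi,\eta,s$ for the induced maps. By Lemma~\ref{lem:weights}, these weights have the universal property (F5) with respect to weights $Q$ with $\BB$-local values.

\section{Initial objects}

\subsection{Definitions and general properties}

\begin{definition}\label{def:initial}
Let $x$ be an object of a marked $\omega$-category $A$. Put $H_0=A$ and $x_0=x$. Given $(H_k,x_k)$ and an object $y_k\in H_k$, put
\[
H_{k+1}=H_k(x_k,y_k)\quad(k\text{ even}),\qquad H_{k+1}=H_k(y_k,x_k)\quad(k\text{ odd}).
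\]
We call $x$ \emph{initial} if, at every stage and for all choices of the $y_k$, the $\omega$-category $H_{k+1}$ has exactly one marked object $x_{k+1}$ up to equivalence. \emph{Terminal} objects are defined by exchanging the two parities.
\end{definition}

Thus $x$ is initial if and only if each $A(x,y)$ has a unique marked object and this object is terminal. If $A$ is a $1$-category with all cells marked, the definition says that the spaces $A(x,y)$ are nonempty with trivial homotopy groups, so we recover the usual notion. Each statement of this subsection has a dual, which we prove simultaneously.

\begin{lemma}\label{lem:unique}
A marked $1$-cell between initial objects is invertible. The space of initial objects is empty or contractible.
\end{lemma}

\begin{proof}
Let $x,x'$ be initial. There are marked $1$-cells in both directions. For any choice of these, the two composites are marked and hence equivalent to identities. This proves the first claim, and shows that the space of initial objects is connected if it is nonempty. All automorphisms of $x$ are marked, so the loop space at $x$ is the component of $\id_x$ in $A(x,x)^\simeq$. Since $\id_x$ is terminal, this is the space of terminal objects of $A(x,x)$, which is connected by the dual argument. Iterating shows that all homotopy groups vanish.
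\end{proof}

\begin{lemma}\label{lem:cone}
Let $A$ be a marked $\omega$-category and $\sigma$ a section of $A_{x\sla}\to A$ such that
\begin{enumerate}[(i)]
\item the $1$-cell $\sigma(x)\colon x\to x$ is invertible;
\item $\sigma$ sends marked cells to distinguished cells;
\item $\nu(\sigma\beta)$ is a marked cell of $A$ for every cell $\beta$ of $A$, including the objects.
\end{enumerate}
Then $x$ is initial.
\end{lemma}

\begin{proof}
The $1$-cell $g=\sigma(x)$ is marked. So $\sigma(g)$ is a distinguished $1$-cell from $g$ to $g$ over $g$, which gives $g\circ g\simeq g$. Hence $g\simeq\id_x$.

Let $y\in A$. The object $x_1=\sigma(y)$ of $A(x,y)$ is marked by (iii). By \eqref{eq:hom}, $\sigma$ induces a section $\sigma'$ of $A(x,y)_{\sla x_1}\to A(x,y)$. If $\gamma\in A(x,y)$ is marked, then $\sigma'(\gamma)\colon\gamma\to x_1$ is invertible by (ii). Thus $x_1$ is the only marked object, and $\sigma'(x_1)$ is invertible. Conditions (ii) and (iii) pass to $\sigma'$, by (F2) and the definition of $\nu$. So $(A(x,y),x_1,\sigma')$ satisfies the dual hypotheses, and we can iterate.
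\end{proof}

The next result turns the conditions of Definition~\ref{def:initial} into a coherent section.

\begin{proposition}\label{prop:lifting}
Let $\varphi\colon E\to E'$ be a map of cartesian fibrations over $\DD$ and let $s$ be a section of $E'$. Let markings of the fibers $E'_d$ be given, and give each $E_d$ the preimage marking. Assume that
\begin{itemize}
\item each $s(d)$ is initial, and $\nu(s\alpha)$ is marked for each cell $\alpha$ of $\DD$ of positive dimension;
\item each $E_d$ has an initial object whose image is equivalent to $s(d)$.
\end{itemize}
Let $R\subseteq E\times_{E'}\DD$ be full on the objects whose component in $E$ is initial in its fiber. Then:
\begin{enumerate}[(a)]
\item The projection $R\to\DD$ is an equivalence. It thus determines a section $t$ of $E$ with $\varphi t\simeq s$.
\item If $u\colon d\to d'$ is a $1$-cell and $u^*t(d')$ is initial, then $t(u)$ is distinguished.
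\item If $\alpha$ has dimension at least two and $s(\alpha)$ is distinguished, then $t(\alpha)$ is distinguished.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The fiber of $R^\simeq\to\DD^\simeq$ over $d$ is the fiber over $s(d)$ of the map from the space of initial objects of $E_d$ to that of $E'_d$. Both spaces are contractible by Lemma~\ref{lem:unique}. So $R^\simeq\to\DD^\simeq$ is an equivalence.

Let $r,r'\in R$ lie over $d,d'$ and have components $x,x'\in E$. Then
\[
R(r,r')\simeq E(x,x')\times_{E'(sd,sd')}\DD(d,d').
\]
By (F2), $E(x,x')\to E'(sd,sd')$ is a map of cocartesian fibrations over $\DD(d,d')$, and $s$ induces a section of its target. On the fibers over $u$ this map is
\[
E_d(x,u^*x')\longrightarrow E'_d(sd,u^*sd'),
\]
and we use the inherited markings. The value $\nu(su)$ of the section is a marked object. It is therefore terminal, and it is the only marked object. It follows that the objects of $E_d(x,u^*x')$ whose image is equivalent to $\nu(su)$ are exactly the marked ones. Since $x$ is initial, such an object exists and is terminal. The vertical parts of the higher cells of the section are marked by assumption.

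So the dual hypotheses hold over $\DD(d,d')$, with the following additional property:
\begin{itemize}
\item[($*$)] every object lying over a value of the section is terminal in its fiber.
\end{itemize}
By ($*$), $R(r,r')$ is exactly the $\omega$-category that the dual statement calls $R$. By induction, $R\to\DD$ induces equivalences on the spaces of objects of all iterated mapping categories. Hence it is an equivalence on spaces of $k$-cells for all $k$.

(b) The $1$-cell $\nu(tu)\colon t(d)\to u^*t(d')$ is marked, because its image is $\nu(su)$. It is invertible by Lemma~\ref{lem:unique}.

(c) Pass to iterated mapping categories as in (a), until $\alpha$ becomes a $1$-cell $v\to v'$. Property ($*$) or its dual then holds. Say that the fibrations at this stage are cartesian. As $s(\alpha)$ is distinguished, we have $\varphi(\alpha^*t(v'))\simeq\alpha^*s(v')\simeq s(v)$. So $\alpha^*t(v')$ is initial, and (b) applies. The cocartesian case is dual.
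\end{proof}

\subsection{Initial objects of localized slices}

Let $E=A_{x\sla}$ and $e=\id_x$. By (F4), the fibration $E_{e\sla}\to E$ has a unique section
\[
\kappa\colon E\longrightarrow E_{e\sla}
\]
that preserves distinguished cells and sends $e$ to $\id_e$. Let $g\colon A_{x\sla}\to A'_{x'\sla}$ be any functor that preserves base points and distinguished cells. Then
\begin{equation}\label{eq:kappa}
\kappa\circ g\simeq g_{\sla}\circ\kappa .
\end{equation}
Indeed, both sides are lifts of $g$ that preserve distinguished cells and agree at $e$. So (F4) applies to the pullback along $g$.

\begin{lemma}\label{lem:vertical}
\leavevmode
\begin{enumerate}[(a)]
\item For a $k$-cell $\alpha$ of $\DD$ with $k\ge1$, the vertical part of $\delta(\alpha)$ for the source projection is a distinguished cell of a slice $\DD_{d\sla}$.
\item For a $k$-cell $\beta$ of $A_{x\sla}$ with $k\ge0$, the $(k+1)$-cell $\nu(\kappa\beta)$ of $A_{x\sla}$ is distinguished.
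\end{enumerate}
\end{lemma}

\begin{proof}
If $J$ is an $m$-category with $m\ge1$, then every $m$-cell of $J_{j\sla}$ is distinguished. Indeed, its vertical part is an $(m+1)$-cell of $J$ and hence invertible.

In (a), the cell $\delta(\alpha)$ is the image of a cell under $\Ar(\mathbf G_k)\to\Ar(\DD)$. By (V2), its vertical part is the image of a $k$-cell of a slice of $\mathbf G_k$. That cell is distinguished, and so is its image by (F3).

In (b), let $J$ be the maximal sub-$(k+1)$-category of $A$. The Gray cylinder on $\mathbf G_k$ is a $(k+1)$-category, so $\beta=g(\beta')$ for the induced functor $g\colon J_{x\sla}\to A_{x\sla}$ and some $\beta'$. By \eqref{eq:kappa} and (V2), $\nu(\kappa\beta)\simeq g(\nu(\kappa\beta'))$. This is the image of a distinguished $(k+1)$-cell.
\end{proof}

\begin{definition}
The $\omega$-category $\BB$ is \emph{admissible} if $X_{x\sla}$ is $\BB$-local for every $\BB$-local $X$ and every $x\in X$.
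\end{definition}

\begin{example}
Slices of $n$-categories are $n$-categories, since a cell of dimension greater than $n$ in a slice is distinguished and lies over an invertible cell. So $\Cat_n$ is admissible. If $\BB$ is any $2$-category, a local $X$ is a $1$-category by Example~\ref{ex:catn}. Then $X_{x\sla}$ is a fiber of $\Fun([1],X)\to X$ and is local. So every $2$-category is admissible.
\end{example}

\begin{definition}
Let $q\colon\DD_{d\sla}\to\fD_\BB(d)$ be the canonical functor. A marking of $\fD_\BB(d)$ is \emph{adapted} if it contains the images under $q$ of all distinguished cells and $q(\id_d)$ is initial for it.
\end{definition}

\begin{proposition}\label{prop:adapted}
If $\BB$ is admissible, then each $\fD_\BB(d)$ has an adapted marking. If $\BB$ is a $2$-category, the maximal marking is adapted. If $\BB=\Cat_n$ with $0\le n\le\omega$, the marking generated by the images of the distinguished cells is adapted.
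\end{proposition}

\begin{proof}
Put $A=\fD_\BB(d)$, $x=q(\id_d)$, $E=A_{x\sla}$ and $e=\id_x$. For local $X$, restriction along $q$ identifies $\Map(A,X)$ with the space of functors $\DD_{d\sla}\to X$ that invert the marked cells. By admissibility, $E$ and $E_{e\sla}$ are local.

We first descend the cone $\kappa$ to $A$. The functor $\sigma_0=q_{\sla}\kappa\colon\DD_{d\sla}\to E$ lifts $q$ and preserves base points and distinguished cells. A marked cell of $\DD^\dagger_{d\sla}$ is distinguished, so $\sigma_0$ sends it to a distinguished cell over an invertible cell. This is invertible by (F1). Hence $\sigma_0\simeq\sigma q$ for a unique $\sigma\colon A\to E$. By the uniqueness of factorizations through $q$, the functor $\sigma$ is a section of $E\to A$. Also $\sigma(x)\simeq e$.

Let $M$ be the preimage under $\sigma$ of the distinguished cells. This marking contains the images under $q$ of the distinguished cells, and satisfies (i) and (ii) of Lemma~\ref{lem:cone}. To check (iii), apply \eqref{eq:kappa} to $\sigma_0$:
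\[
\kappa\sigma q\simeq\kappa\sigma_0\simeq(\sigma_0)_{\sla}\kappa\simeq\sigma_{\sla}q_{\sla}\kappa\simeq\sigma_{\sla}\sigma q .
\]
Since $E_{e\sla}$ is local, $\kappa\sigma\simeq\sigma_{\sla}\sigma$. For every cell $\beta$ of $A$, (V2) now gives
\[
\sigma(\nu(\sigma\beta))\simeq\nu(\sigma_{\sla}\sigma\beta)\simeq\nu(\kappa\sigma\beta).
\]
The right-hand side is distinguished by Lemma~\ref{lem:vertical}(b). So $\nu(\sigma\beta)\in M$, and $x$ is initial for $M$.

If $\BB$ is a $2$-category, then $A$ is a $1$-category. All cells of $E$ of positive dimension are then distinguished, so $M$ is the maximal marking.

Finally let $\BB=\Cat_n$, and let $N\subseteq M$ be the generated marking. Conditions (i) and (ii) hold for $N$, and it remains to prove (iii). Apply Lemma~\ref{lem:closure} to $E\to A$, with the fibers $A(x,y)$ marked by $N$. It shows that there is a sub-$\omega$-category $Z\subseteq E$ consisting of the cells that, together with all their iterated boundaries down to objects, have vertical part in $N$. The inclusion $Z\to E$ reflects invertibility of cells. By Lemma~\ref{lem:vertical}(b), the vertical parts $\nu(\sigma_0\beta)\simeq q(\nu(\kappa\beta))$ lie in $N$, so $\sigma_0$ factors through $Z$. In the present case $q$ is the localization at the marked cells and the cells of dimension greater than $n$. The functor $\sigma_0$ inverts these in $E$, hence in $Z$. Therefore $\sigma$ factors through $Z$, which is (iii).
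\end{proof}

\section{A cofinality criterion}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
Let $f\colon\CC^\dagger\to\DD^\dagger$ be a marked functor of $\omega$-categories and let $\BB$ be tensored and admissible. Choose an adapted marking on each $\fD_\BB(d)$, and give $\fC_\BB(d)$ the preimage marking. Then $f$ is $\BB$-cofinal if and only if the following conditions hold.
\begin{enumerate}[(1)]
\item Each $\fC_\BB(d)$ has an initial object whose image in $\fD_\BB(d)$ is initial.
\item Each marked $1$-cell $d\to f(c)$ represents an initial object of $\fC_\BB(d)$.
\item For each marked $1$-cell $u\colon d\to d'$, the functor $u^*\colon\fC_\BB(d')\to\fC_\BB(d)$ preserves initial objects.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:comparison}, $f$ is $\BB$-cofinal if and only if $\varphi\colon\fC_\BB\to\fD_\BB$ is an equivalence.

Suppose that it is. Then an object of $\fC_\BB(d)$ is initial exactly when its image is equivalent to $\id_d$, which gives (1). If $u$ is a marked $1$-cell with source $d$, then the distinguished $1$-cell $\id_d\to u$ is marked in $\DD^\dagger_{d\sla}$. So $u\simeq\id_d$ in $\fD_\BB(d)$. This gives (2), and also (3) because $u^*(\id_{d'})=u$.

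Conversely, assume (1)--(3), and put $E=\Un(\fC_\BB)$ and $E'=\Un(\fD_\BB)$. The section $s$ is the composite of $\delta$ with the map of fibrations $\Ar(\DD)\to E'$ that is given by $q$ on fibers. The markings are adapted, so $s(d)$ is initial. By Lemma~\ref{lem:vertical}(a), $\nu(s\alpha)$ is marked for every $\alpha$ of positive dimension. Together with (1) and Lemma~\ref{lem:unique}, these are the hypotheses of Proposition~\ref{prop:lifting}. We obtain an equivalence $R\to\DD$ and a section $t$ of $E$ with $\varphi t\simeq s$.

The equivalence $\varphi\eta\simeq sf$ defines a functor $\CC\to E\times_{E'}\DD$ over $\DD$. The object $\eta(c)$ is represented by $\id_{f(c)}$, so it is initial by (2). The functor therefore lands in $R$, which means that $\eta\simeq tf$ over $\DD$.

The section $t$ sends marked cells to distinguished cells. For $1$-cells this follows from (3) and Proposition~\ref{prop:lifting}(b). For higher cells it follows from Proposition~\ref{prop:lifting}(c), as $s$ has the same property. The universal property of $\fD_\BB$ now gives $\psi\colon\fD_\BB\to\fC_\BB$ with $\psi s\simeq t$. We have
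\[
\varphi\psi s\simeq\varphi t\simeq s,\qquad \psi\varphi\eta\simeq\psi sf\simeq tf\simeq\eta .
\]
The universal properties of $\fD_\BB$ and $\fC_\BB$ give $\varphi\psi\simeq\id$ and $\psi\varphi\simeq\id$.
\end{proof}

This completes the proof of Theorem~\ref{thm:intro2}. Theorem~\ref{thm:intro1} is the case $\BB=\Cat_\omega$, with the generated marking of Proposition~\ref{prop:adapted}. Here the initial object in (1) is represented by a morphism, because a localization at a class of cells is essentially surjective.

\begin{remark}
For $\BB=\Cat_1$ all markings may be taken maximal, and we recover the criteria of \cite{AG,AS,AHM}. For a cocomplete $1$-category $\BB$ we have $\fD_\BB(d)\simeq *$, and Proposition~\ref{prop:comparison} becomes the acyclicity criterion of \cite{KY}. In general, if each $d$ admits a marked $1$-cell to the image of $f$, then (1) and (3) follow from (2).
\end{remark}

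\begin{remark}\label{rem:naive}
The markings are needed in Theorem~\ref{thm:intro1}. In the following two examples the indexing categories are minimally marked.

Let $f$ be the identity of $\mathbf G_2$, with source object $0$ and target $1$-cell $v$. By \eqref{eq:hom}, the mapping category from $\id_0$ to $v$ in the slice is $[1]$. So $\id_0$ does not have contractible mapping categories, although $f$ is cofinal.

Next let $\CC$ be the one-object $2$-category on the ordered monoid $(\{0<1\},\min)$, and let $\DD=*$. The identity is terminal in the only mapping category of $\CC$. So (1)--(3) hold if initial is taken to mean that the outgoing mapping categories have terminal objects. But the localized slices are $\CC$ and $*$, so $f$ is not marked cofinal.
\end{remark}

It is natural to hope that Theorem~\ref{thm:main} holds for every tensored target, with suitable markings. This already fails for a $3$-category.

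\begin{example}\label{ex:idem}
Let $\BB\subseteq\Cat_2$ be full on the $2$-categories in which coherent idempotent $1$-cells split. For a small $2$-category $A$, let $A^{\mathrm{ic}}$ be the $2$-category of retracts of representable presheaves. Splittings of idempotents are absolute colimits. So $\BB$ is closed under $\Fun(K,-)$, it is tensored with $K\otimes b=(\tau_2K\times b)^{\mathrm{ic}}$, and $\LB A=A^{\mathrm{ic}}$.

Let $\Idem$ be the ordinary category with one object $u$ and morphisms $1$ and $\theta=\theta^2$. Let $\DD$ be the minimally marked $2$-category with objects $0,1$ and $\DD(0,1)=\Idem$, and with no other non-identity cells. Put $A=\DD_{0\sla}$, so that $\fD_\BB(0)=A^{\mathrm{ic}}$. The morphism $\theta$ defines an idempotent on $u\in A$. Let $r\in A^{\mathrm{ic}}$ be its splitting.

By \eqref{eq:hom}, $A(\id_0,u)=\Idem_{/u}$. The idempotent acts on this category by sending both objects $1,\theta$ to $\theta$ and leaving the underlying morphisms unchanged. Its splitting is the full subcategory on $\theta$, so $A^{\mathrm{ic}}(\id_0,r)\simeq\Idem$. The only object of $\Idem$ has two endomorphisms, and the terminal condition of Definition~\ref{def:initial} would force this discrete set to be a point. Hence $\id_0$ is not initial for any marking of $A^{\mathrm{ic}}$. The identity of $\DD$ is $\BB$-cofinal, but violates (2) for every choice of markings.
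\end{example}

\subsection{Two-dimensional targets}

Write $\fC_1=\tau_1\fC$ and $\fD_1=\tau_1\fD$. If $\CC$ and $\DD$ are $1$-categories, these are the weights of \cite{AG}. By Proposition~\ref{prop:adapted}, $\id_d$ is initial in $\fD_1(d)$ in the usual sense.

Let $\V$ be a presentably symmetric monoidal $1$-category with unit $\mathbf 1$. A space $K$ is \emph{$\V$-acyclic} if $K\otimes\mathbf 1\to\mathbf 1$ is an equivalence. Let $\PrV$ be the $2$-category of presentable $\V$-modules and $\V$-linear colimit-preserving functors. It is tensored, with $K\otimes X=\Fun((\tau_1K)^\op,X)$.

The mapping categories of $\PrV$ are exactly the underlying categories of presentable $\V$-modules $Y$, and $\Fun(A,Y)\simeq\Fun(A,\V)\otimes_\V Y$ compatibly with left Kan extension. So a functor $g\colon A\to A'$ of small $1$-categories is a $\PrV$-equivalence if and only if $g_!\colon\Fun(A,\V)\to\Fun(A',\V)$ is an equivalence.

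\begin{proof}[Proof of Theorem~\ref{thm:intro3}]
We enlarge each small $1$-category to one that has an initial object. The category $\Fun(A,\V)$ is the free presentable $\V$-module on $A^\op$. Hence $T(A)=\Fun(A,\V)^\op$ is a $2$-functor of $A$, and there is a natural map $y\colon A\to T(A)$ sending $a$ to $A(a,-)\otimes\mathbf 1$. Define a $2$-functor $N$ by
\[
N(A)=T(A)\times_{T(*)}T(*)_{y(*)/}\simeq\bigl(\Fun(A,\V)_{/\underline{\mathbf 1}}\bigr)^\op,
\]
where $\underline{\mathbf 1}$ is the constant functor. The map $y$ lifts naturally to $N(A)$, and the identity of $\underline{\mathbf 1}$ is initial in $N(A)$.

For $g\colon A\to A'$, the functor $N(g)$ preserves initial objects if and only if $g_!\underline{\mathbf 1}\to\underline{\mathbf 1}$ is an equivalence. By the pointwise formula for $g_!$, this says that $g$ is $\V$-coinitial. In particular, $y(a)$ is initial if and only if $\{a\}\to A$ is $\V$-coinitial.

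Suppose that $f$ is $\PrV$-cofinal. By Proposition~\ref{prop:comparison}, each $N(\varphi_d)$ is an equivalence, which gives (1). The object $y(\id_d)$ is initial in $N\fD_1(d)$, which gives (2). Condition (3) follows because $u^*(\id_{d'})\simeq\id_d$ in $\fD_1(d)$ for marked $u$.

Conversely, assume (1)--(3). Apply Proposition~\ref{prop:lifting} to $\Un(N\fC_1)\to\DD$, with $E'=\DD$. It shows that the fiberwise initial objects span a full subcategory that maps to $\DD$ by an equivalence. The same holds for $\Un(N\fD_1)$. Let $t$ be the resulting section of $\Un(N\fC_1)$. By (3) and Proposition~\ref{prop:lifting}(b,c), it sends marked cells to distinguished cells. So there is $\psi\colon\fD_1\to N\fC_1$ with $\psi s\simeq t$.

By (2), $y\eta$ takes values in fiberwise initial objects. Hence $y\eta\simeq tf\simeq\psi\varphi\eta$, and so $\psi\varphi\simeq y$. By (1), $N(\varphi)t$ takes values in fiberwise initial objects, as does $ys$. Hence $N(\varphi)\psi s\simeq ys$, and so $N(\varphi)\psi\simeq y$.

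Now evaluate at $d$, project to $T$ and take opposites. Then $\psi$ gives a functor $\fD_1(d)^\op\to\Fun(\fC_1(d),\V)$. It extends to a morphism $\Psi\colon\Fun(\fD_1(d),\V)\to\Fun(\fC_1(d),\V)$ of $\PrV$. The two equivalences above say that $\Psi\circ(\varphi_d)_!$ and $(\varphi_d)_!\circ\Psi$ restrict to the identity on the free generators. So $(\varphi_d)_!$ is an equivalence, and Proposition~\ref{prop:comparison} applies.
\end{proof}

\begin{corollary}
The class of $\PrV$-cofinal functors depends only on the class of $\V$-acyclic spaces. In particular, a marked functor is cofinal for diagrams of stable presentable categories if and only if it is cofinal for diagrams of presentable modules over the derived category of $\mathbb Z$.
\end{corollary}

\begin{proof}
The spaces tested in Theorem~\ref{thm:intro3} do not depend on $\V$. A space is acyclic for the sphere spectrum if and only if it is acyclic for integral homology.
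\end{proof}

\begin{example}\label{ex:acyclic}
For a space $K$, let $\CC$ be the $1$-category with objects $0,1$ and $\CC(0,1)=K$, and with no other non-identity morphisms. Consider $f\colon\CC\to[1]$ with the minimal markings. Then $\varphi_0=f$, and $\varphi_1$ is an equivalence. So $f$ is marked cofinal if and only if $K$ is contractible. It is cofinal for diagrams of ordinary categories if and only if $K$ is connected. A functor from $\CC$ to a presentable category is a morphism $K\otimes y_0\to y_1$, so $f$ is $\PrV$-cofinal if and only if $K$ is $\V$-acyclic. An acyclic, non-contractible $K$ thus gives a functor that is cofinal for ordinary and for stable presentable categories, but is not marked cofinal.
\end{example}

Finally, we separate cofinality for all $2$-categorical targets into a condition on ordinary categories and a sequence of obstructions. We write $\mathrm hA$ for the homotopy category of a $1$-category $A$. For $M\colon\mathrm hA\to\mathrm{Ab}$ we put $H^k(A;M)=\pi_0\lim_AK(M,k)$.

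\begin{corollary}
The functor $f$ is cofinal for all $2$-categorical targets if and only if, for each $d\in\DD$:
\begin{enumerate}[(i)]
\item $\mathrm h\fC_1(d)\to\mathrm h\fD_1(d)$ is an equivalence of ordinary categories;
\item every functor from $\fC_1(d)$ to connected $1$-types has a nonempty limit in spaces;
\item $H^k(\fC_1(d);M)=0$ for all $M$ and all $k\ge3$.
\end{enumerate}
\end{corollary}

\begin{proof}
If $f$ is $\Cat_1$-cofinal, then $\fC_1(d)\simeq\fD_1(d)$ has an initial object. Limits are computed by evaluating there, which gives (i)--(iii).

Conversely, by (i) choose $g\in\fC_1(d)$ with image equivalent to $\id_d$. Then $X=\fC_1(d)(g,-)$ has connected values. We show by induction on $k\ge1$ that the Postnikov truncation $X_{\le k}$ is terminal. By the inductive hypothesis, $X_{\le k}$ is a $k$-gerbe in the topos of functors from $\fC_1(d)$ to spaces. It has a global section. For $k=1$ this is (ii). For $k\ge2$ the obstruction lies in $H^{k+1}(\fC_1(d);\pi_kX)$ \cite[\S7.2.2]{HTT}, which vanishes by (iii). By the Yoneda lemma, $\Map(X,X_{\le k})\simeq X_{\le k}(g)$ is connected. So the truncation map is homotopic to a composite $X\to *\to X_{\le k}$. As it is also an isomorphism on $\pi_k$, this group vanishes.

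Thus $g$ is initial. By (i), so is every object whose image is equivalent to $\id_d$. This gives conditions (1)--(3) of Theorem~\ref{thm:main} for $\BB=\Cat_1$.
\end{proof}

\begin{remark}
Suppose that $\CC$ and $\DD$ are $1$-categories. Then (i) concerns the ordinary localizations of the homotopy categories of the slices. Localization functors are coinitial, so the limits in (ii) and (iii) can be computed on $\CC_{d/}$, for coefficients that invert the marked morphisms. In this form the criterion does not require computing any higher localization.
\end{remark}

\end{document}
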